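\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Full Range of Uniform Resolvent Estimates for the Discrete Schr\"odinger Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For the discrete Laplacian $H_0$ on $\Z^d$, $d\geq3$, we find all pairs
$(p,q)$ such that $(H_0-z)^{-1}$ is bounded from $\ell^p$ to $\ell^q$
uniformly in $z\in\C\setminus\R$. For $d\geq6$ the conditions are
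\[
\frac1p-\frac1q\geq\frac3{d+2},\qquad p<\frac{2d}{d+1},\qquad q>\frac{2d}{d-1}.
\]
In dimensions three, four and five the hyperbolic thresholds impose a
further condition. The range contains the
$\ell^{4/3}(\Z^4)$-to-$\ell^4(\Z^4)$ estimate, previously known with a
logarithmic loss. We also obtain the optimal diagonal exponent near every
energy. The main tool is a fourth-moment bound for the frequency-localized
resolvent kernel.
\end{abstract}

\maketitle

\section{Introduction}

The uniform Sobolev inequalities of Kenig, Ruiz, and Sogge \cite{KRS}
bound the resolvent of the Laplacian on $\R^d$ from $L^p$ to $L^q$,
independently of the spectral parameter. The optimal exponents at a fixed
nonzero energy are due to Guti\'errez \cite{Gutierrez}, and those for
non-elliptic second-order operators to Jeong, Kwon, and Lee \cite{JKL}.
The symbol of the discrete Laplacian $H_0$ resembles each of these models
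near some of its critical points, and its regular level sets have flat
points as well. Writing $R_0(z)=(H_0-z)^{-1}$, we ask when
\begin{equation}\label{eq:main}
\sup_{z\in\C\setminus\R}\|R_0(z)\|_{\mathcal B(\ell^p(\Z^d),\ell^q(\Z^d))}<\infty .
\end{equation}

Most earlier work concerns the diagonal case $q=p'$. After results of
Korotyaev and M{\o}ller \cite{KM} and of Tadano and Taira \cite{TT}, Taira
\cite{Taira2021} proved \eqref{eq:main} for $d=3$ and $p\leq6/5$. Chen
\cite{Chen} obtained the sharp diagonal range $p\leq2(d+2)/(d+5)$ for
$d\geq5$, as well as the sharp diagonal range away from the thresholds
$0,4,\dots,4d$. For $d=4$, \cite{Chen} gives $p<4/3$, with a square-root
logarithmic loss at $p=4/3$. Away from the thresholds it leaves a gap
between $4/3$ and the necessary bound $26/19$.

Off the diagonal, Taira \cite{Taira2020} derived resolvent bounds on
regular frequency patches from Fourier decay of the level sets; see also
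Cuenin and Schippa \cite{CS} for $d=3$. For $d\geq5$, combining this with
the optimal decay rate $(d-1)/3$ from \cite{Chen} requires
$p',q>(2d+1)/(d-1)$. We reach $p',q>2d/(d-1)$ on these patches, determine
the effect of the thresholds, and decide \eqref{eq:main} for every pair
$(p,q)$. We also close both four-dimensional gaps.

\subsection*{Main results}
Let $\T=\R/2\pi\Z$ and $\widehat f(\theta)=\sum_nf(n)e^{-in\cdot\theta}$,
and denote Fourier multipliers by $F(D)$. Then $H_0=h_0(D)$, where
\[
h_0=2d-2\omega,\qquad \omega(\theta)=\sum_{j=1}^d\cos\theta_j .
\]
Put $M_\lambda=\{h_0=\lambda\}$. For $1\leq p,q\leq\infty$ we always write
\[
x=1-\frac1p,\qquad y=\frac1q,\qquad
\gamma=\frac1p-\frac1q=1-x-y,\qquad \mu=\max\{x,y\}.
\]
Call $(p,q)$ \emph{admissible} if
\begin{align}
&\gamma\geq\max\Big\{\frac2d,\frac3{d+2}\Big\},\tag{A1}\label{A1}\\
&\mu<\frac{d-1}{2d},\tag{A2}\label{A2}\\
&d\gamma+d-4\geq2(d-1)\mu,\tag{A3}\label{A3}\\
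&(d,\gamma,\mu)\notin\big\{(3,\tfrac23,\tfrac14),\ (3,\tfrac57,\tfrac27),\
(4,\tfrac12,\tfrac13)\big\}.\tag{A4}\label{A4}
\end{align}

\begin{theorem}[Uniform resolvent estimates]\label{thm:main}
Let $d\geq3$. Then \eqref{eq:main} holds for every admissible pair. In
particular,
\[
\sup_{z\in\C\setminus\R}\|R_0(z)\|_{\mathcal B(\ell^{4/3}(\Z^4),\ell^4(\Z^4))}<\infty .
\]
\end{theorem}

For the second theorem, define $a(\lambda)=a(4d-\lambda)$ on $[0,4d]$ by
\[
a(\lambda)=
\begin{cases}
d/2,&\lambda\in\{0,4\},\\
(d+1)/2,&0<\lambda<4,\\
(2d+1)/4,&4<\lambda<6,\\
(3d+4-\lfloor\lambda/2\rfloor)/6,&6\leq\lambda\leq2d.
\end{cases}
\]

\begin{theorem}[Fixed energies]\label{thm:energy}
Let $d\geq4$ and $0\leq\lambda\leq4d$. If
$1\leq p\leq2a(\lambda)/(a(\lambda)+1)$, then
\begin{equation}\label{eq:local}
\limsup_{z\to\lambda,\ z\notin\R}\|R_0(z)\|_{\mathcal B(\ell^p,\ell^{p'})}<\infty .
\end{equation}
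In particular, for $d=4$ the diagonal estimate is uniform outside any
neighborhood of the thresholds when $p\leq26/19$.
\end{theorem}

\begin{theorem}[Necessary conditions]\label{thm:sharp}
Let $d\geq3$ and $1\leq p,q\leq\infty$. If \eqref{eq:main} holds, then
$(p,q)$ is admissible.
\end{theorem}

Theorem~\ref{thm:energy} is also optimal. For $0<\lambda<4d$ and
$p\leq2$, Chen \cite[Remark~8.3]{Chen} showed that \eqref{eq:local} forces
$p\leq2a(\lambda)/(a(\lambda)+1)$. At the two ends of the spectrum the
same follows from \cite[Lemma~8.2]{Chen}, applied to a cube of side
$\varepsilon^{1/2}$. For $10\leq\lambda\leq4d-10$, sufficiency can already
be deduced from the local estimates of \cite{Chen}, and the case
$\lambda<4$ is standard. The contribution of Theorem~\ref{thm:energy} lies
in the remaining energies.

\begin{remark}\label{rem:arith}
Condition \eqref{A3} follows from \eqref{A1} and \eqref{A2} exactly when
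$d\geq6$. We shall use three other elementary facts.
\begin{enumerate}
\item[(a)] If $d=3$, admissibility implies $\mu\leq2/7$, because
$\gamma\leq1-\mu$.
\item[(b)] An admissible pair with $\gamma=2/d$ has $d\leq4$ and
$\mu<(d-2)/(2d-2)$.
\item[(c)] The pair $(1,q)$ is admissible if and only if $q>2d/(d-1)$ for
$d\geq4$, or $q>7/2$ for $d=3$. In that case \eqref{A1}--\eqref{A3} are
all strict.
\end{enumerate}
\end{remark}

\subsection*{Proof strategy and organization}
We decompose each frequency variable dyadically about the zeros of
$\sin\theta_j\cos\theta_j$. Since $p\leq2\leq q$, a standard
Littlewood--Paley argument reduces the problem to uniform bounds on single
boxes. No logarithm appears in the pointwise kernel bound on one box, and
this already gives the four-dimensional endpoint. That pointwise bound
follows the idea of \cite{Chen}: write the kernel as an integral of a
product of one-dimensional factors and apply H\"older's inequality.

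The main new estimate is an $\ell^4$ bound for the part of the kernel
coming from times $t\simeq T$. Fourth moments of Fourier transforms of
lattice Fermi surfaces were studied by Erd\H{o}s and Salmhofer \cite{ES}
for $d=3$ and nonexceptional energies. Here we expand the fourth power in
the time variables. The lattice sum then factors over the coordinates,
and each factor is a one-dimensional oscillatory integral whose phase has
the explicit derivative \eqref{eq:phase}. We interpolate the resulting
bound with a Stein--Tomas type estimate, as is done with pointwise bounds
in \cite{Gutierrez,Taira2020}.

Condition \eqref{A3} has a geometric origin. At distance $\rho$ from a
saddle point, the rescaled Fermi surface differs from a cone by
$O(\rho^2)$. Its Fourier transform therefore decays as slowly as that of
the cone up to distance $\rho^{-2}$.

Section~\ref{sec:app} gives applications, and Section~\ref{sec:red}
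reduces the problem to boxes. Sections~\ref{sec:1d} and~\ref{sec:box}
prove Theorem~\ref{thm:main}. Theorems~\ref{thm:energy}
and~\ref{thm:sharp} are proved in Sections~\ref{sec:energy}
and~\ref{sec:sharp}. We use stationary and nonstationary phase and van der
Corput's lemma as in \cite[Chapter~VIII]{Stein}. Implicit constants never
depend on the box, the time scale, or the spectral parameter.

\section{Applications}\label{sec:app}

\begin{proposition}[Critical potentials in dimension four]
For $W_1,W_2,W\in\ell^4(\Z^4)$,
\[
\sup_{z\notin\R}\|W_1R_0(z)W_2\|_{\mathcal B(\ell^2)}\lesssim\|W_1\|_4\|W_2\|_4,
\qquad
\int_\R\|We^{-itH_0}f\|_2^2\,dt\lesssim\|W\|_4^2\|f\|_2^2 .
\]
If $V\in\ell^2(\Z^4;\C)$ has sufficiently small norm, then $H_0+V$ is
similar to $H_0$, and so has no eigenvalues.
\end{proposition}

\begin{proof}
The first bound follows from Theorem~\ref{thm:main} and H\"older's
inequality. By Kato's theory \cite{Kato}, a uniform bound for
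$WR_0(z)W^*$ gives the second one. Moreover, $H_0+W_2W_1$ is similar to
$H_0$ when both factors satisfy the second bound and
$\sup_z\|W_1R_0(z)W_2\|<1$ \cite{Kato}. Factor $V=W_2W_1$ with
$|W_1|=|W_2|=|V|^{1/2}$.
\end{proof}

\begin{proposition}[Summability of the Green function]
The functions $R_0(z)\delta_0$, $z\notin\R$, form a bounded subset of
$\ell^q(\Z^d)$ if and only if $q>2d/(d-1)$ when $d\geq4$, and if and only
if $q>7/2$ when $d=3$.
\end{proposition}

\begin{proof}
Take $p=1$ in Theorems~\ref{thm:main} and~\ref{thm:sharp}, and use
Remark~\ref{rem:arith}(c).
\end{proof}

\section{Resolvent reductions}\label{sec:red}

Write $\|A\|_{(x,y)}$ for the $\ell^p$-to-$\ell^q$ norm of a convolution
operator $A$. It is symmetric in $(x,y)$ by duality, nondecreasing in each
variable by the inclusions between sequence spaces, and logarithmically
convex by the Riesz--Thorin theorem. Also, $\|A\|_{(0,y)}$ is the $\ell^q$
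norm of the kernel.

Fix $0\leq\psi\in C_c^\infty((1/2,2))$ with
$\sum_{k\in\Z}\psi(2^{-k}s)=1$ for $s>0$. For each $k\in\Z$ and each of
the four components of $\T\setminus\frac\pi2\Z$, let $I$ be the interval
in that component on which $1/2\leq2^{-k}|\tan\theta|\leq2$. Put
$\psi_I=\mathbf 1_I\psi(2^{-k}|\tan\theta|)$, choose $\theta_I\in I$ with
$|\tan\theta_I|=2^k$, and set
\[
\rho_I=|\sin\theta_I|,\qquad \kappa_I=|\cos\theta_I|,\qquad w_I=\rho_I\kappa_I .
\]
On $I$ we have $|\sin\theta|\simeq\rho_I$ and
$|\cos\theta|\simeq\kappa_I$. Furthermore, $|I|\simeq w_I$ and
$|\psi_I^{(l)}|\lesssim_l w_I^{-l}$. A \emph{box} is a product
$B=I_1\times\dots\times I_d$, and
$\psi_B(\theta)=\prod_j\psi_{I_j}(\theta_j)$. Define $\widetilde\psi_B$ in
the same way from a function in $C_c^\infty((0,\infty))$ that equals one
on $[1/2,2]$, using correspondingly enlarged intervals.

\begin{lemma}[Reduction to boxes]\label{lem:LP}
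If $1<p\leq2\leq q<\infty$ and $F$ is bounded, then
\[
\|F(D)\|_{(x,y)}\lesssim\sup_B\|(F\psi_B)(D)\|_{(x,y)} .
\]
\end{lemma}

\begin{proof}
The functions $\sum_I\pm\psi_I$ and $\sum_I\pm\widetilde\psi_I$ satisfy
Mikhlin's condition at the four points of $\frac\pi2\Z$, uniformly in the
signs. By transference they are multipliers on $\ell^r(\Z)$ for
$1<r<\infty$. Applying this in each variable and using Khintchine's
inequality gives
$\|(\sum_B|\widetilde\psi_B(D)f|^2)^{1/2}\|_r\lesssim\|f\|_r$.
Since $\sum_B\psi_B\widetilde\psi_B=1$ almost everywhere, duality gives
$\|f\|_r\lesssim\|(\sum_B|\psi_B(D)f|^2)^{1/2}\|_r$. Let $A$ be the
supremum in the statement. Two uses of Minkowski's inequality yield
\[
\|F(D)f\|_q^2\lesssim\sum_B\|(F\psi_B)(D)f\|_q^2
\leq A^2\sum_B\|\widetilde\psi_B(D)f\|_p^2\lesssim A^2\|f\|_p^2 .\qedhere
\]
\end{proof}

We have $R_0(z)=\frac12(E-\omega(D))^{-1}$ with $E=d-z/2$. By complex
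conjugation we may assume $\Im E<0$. Then
\[
R_B(E):=\psi_B(D)(E-\omega(D))^{-1}=iK_0+i\sum_{T=1,2,4,\dots}K_T,
\qquad
K_T=\int_T^{2T}e^{-it(E-\omega(D))}\psi_B(D)\,dt,
\]
where $K_0$ is the integral over $[0,1]$. The operator $K_0$ is a
contraction on $\ell^2$, so it is harmless when $\mu\leq1/2$. The kernel
of $e^{it\omega(D)}\psi_B(D)$ is
\[
U_B(t,n)=\prod_{j=1}^du_{I_j}(t,n_j),\qquad
u_I(t,n)=\frac1{2\pi}\int e^{i(n\theta+t\cos\theta)}\psi_I(\theta)\,d\theta .
\]
The next proposition combines complex powers of the resolvent, as in
\cite{KRS}, with Bourgain's summation argument \cite{Bourgain}.

\begin{proposition}[Time decay implies resolvent bounds]\label{prop:abstract}
Let $a>1$ and $x_a=(a-1)/(2a)$. Suppose that
\begin{equation}\label{eq:H}
\sup_{n\in\Z^d}\int_0^\infty t^{a-1}|U_B(t,n)|\,dt\lesssim1 .
\end{equation}
Then:
\begin{enumerate}
\item[(a)] $\|R_B(E)\|_{(x_a,x_a)}\lesssim1$;
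\item[(b)] $\|K_T\|_{(x,y)}\lesssim T^{1-a\gamma}$ at the points $(0,0)$,
$(x_a,\frac12)$, and $(\frac12,x_a)$;
\item[(c)] $\|R_B(E)\|_{(x,y)}\lesssim1$ if $\gamma\geq1/a$ and
$\mu<(a-1)/(2a-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the multipliers $\psi_B\,(i(E-\omega))^{-\zeta}$. For
$\Re\zeta=0$ they are bounded by $e^{\pi|\Im\zeta|/2}$. For $\Re\zeta=a$
their kernels are
\[
\frac1{\Gamma(\zeta)}\int_0^\infty t^{\zeta-1}e^{-itE}U_B(t,n)\,dt
=O(|\Gamma(\zeta)|^{-1}).
\]
Stein's interpolation theorem at $\zeta=1$ gives (a).

At $(0,0)$, (b) is immediate from \eqref{eq:H}. The symbol $F_T$ of $K_T$
satisfies
\[
|F_T|^2\lesssim\frac{T^2\psi_B}{1+T^2(\Re E-\omega)^2}
=T\,\Im\frac{\psi_B}{\Re E-i/T-\omega}.
\]
Hence (a) gives $\|K_Tf\|_2^2\lesssim T\|f\|_p^2$ when $1-1/p=x_a$. This
is (b) at $(x_a,\frac12)$, and the third point follows by symmetry.

The bound in (b) extends to the triangle spanned by the three points. Its
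interior meets the line $\gamma=1/a$ in the segment
$\mu<\mu_0:=(a-1)/(2a-1)$. Let $(x,y)$ lie on this segment. The bounds at
$(x\pm\varepsilon,y\pm\varepsilon)$ give, for finite sets
$X,Y\subset\Z^d$,
\[
|\langle K_T\mathbf 1_X,\mathbf 1_Y\rangle|\lesssim
|X|^{1-x}|Y|^{1-y}\min_\pm\Big(\frac{T^{2a}}{|X||Y|}\Big)^{\pm\varepsilon}.
\]
Summing in $T$ gives restricted weak type at every point of the open
segment. Since $p<q$, Marcinkiewicz interpolation along the segment gives
strong type. Any other point in (c) reaches the segment when moved toward
$(\mu_0,\mu_0)$, so monotonicity finishes the proof.
\end{proof}

\section{One-dimensional estimates}\label{sec:1d}

In this section $I$ is fixed, and we drop it from the notation. For $T>0$
put
\[
N=T\kappa w^2=T\rho^2\kappa^3 .
\]

\begin{lemma}[Time integrals]\label{lem:time}
We have $|u(t,n)|\lesssim(t\kappa)^{-1/2}$ for $t>0$. Moreover, uniformly
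in $n$,
\begin{align}
\int_0^\infty t^{r/2-1}|u(t,n)|^r\,dt&\lesssim\kappa^{2-r/2}&&(r>2),\label{eq:t1}\\
\int_T^{2T}t^{(r-1)/3}|u(t,n)|^r\,dt&\lesssim\min\{N,N^{-1}\}^{(r-4)/6}&&(r\geq4),\label{eq:t2}\\
\int_0^\infty t^{(r-1)/3}|u(t,n)|^r\,dt&\lesssim1&&(r\geq4).\label{eq:t3}
\end{align}
\end{lemma}

\begin{proof}
Let $T\leq t\leq2T$ and substitute $\theta=\theta_I+w\eta$. The first
$\eta$-derivative of the phase is $w(n-t\sin\theta)$. The second has size
$\simeq N$, and all higher ones are $O(N)$. Van der Corput's lemma gives
$|u|\lesssim w(1+N)^{-1/2}$, which contains the first claim. Put
$X=w|n-t\sin\theta_I|$. If $X\geq C(1+N)$, nonstationary phase gives
$|u|\lesssim_MwX^{-M}$. Since $|dX/dt|=w\rho$,
\begin{equation}\label{eq:dyadic}
\int_T^{2T}|u|^r\,dt\lesssim w^r(1+N)^{-r/2}\,\frac{1+N}{w\rho}
=\rho^{r-2}\kappa^{r-1}(1+N)^{1-r/2}.
\end{equation}
Multiplying the right side by $T^{(r-1)/3}$ gives
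$\rho^{(r-4)/3}N^{(r-1)/3}(1+N)^{1-r/2}$, which proves \eqref{eq:t2}.

Multiplying it by $T^{r/2-1}$ instead gives
$\kappa^{2-r/2}(N/(1+N))^{r/2-1}$. We sum over $T\in2^\Z$. The terms with
$N\leq1$ are dominated by a geometric series, and there are $O(1)$ terms
with $T\rho\simeq|n|$. For every other term,
$w|n-t\sin\theta|\gtrsim Tw\rho\geq N$ on $I$. Then
$|u|\lesssim_MwN^{-M}$, and \eqref{eq:dyadic} improves by any power of
$N$. This proves \eqref{eq:t1}. Finally, \eqref{eq:t3} is \eqref{eq:t1}
when $r=4$, and follows by summing \eqref{eq:t2} when $r>4$.
\end{proof}

For $\mathbf t=(t_1,\dots,t_4)\in[T,2T]^4$, define
\[
S(\mathbf t)=\sum_{n\in\Z}u(t_1,n)u(t_2,n)\overline{u(t_3,n)u(t_4,n)} .
\]
Put $\Delta=\max_{i,k}|t_i-t_k|$, $\tau_i=T/t_i$, and
\begin{gather*}
\alpha=(\tau_1+\tau_2)^2-(\tau_3+\tau_4)^2,\qquad
\beta=(\tau_1-\tau_2)^2-(\tau_3-\tau_4)^2,\\
\Omega=1+T\rho^2\kappa^{-1}\big(\kappa^2|\alpha|+\rho^2|\beta|\big).
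\end{gather*}
Note that $\Delta$, $\alpha$, and $\beta$ do not depend on $I$.

\begin{lemma}[Four-time correlations]\label{lem:four}
There is an absolute constant $C_0\geq2$ with the following properties.
\begin{enumerate}
\item[(a)] If $\Delta>C_0T\kappa^2$, then
$|S|\lesssim\kappa^3(1+\kappa\Delta)^{-4}$.
\item[(b)] For all $\mathbf t$, $|S|\lesssim\rho T^{-1}\Omega^{-1/2}$.
\item[(c)] If $\Delta\leq C_0T\kappa^2$, then
$|S|\lesssim_M\rho T^{-1}\Omega^{-M}$ for every $M$, unless
\begin{equation}\label{eq:res}
C_0^{-1}\rho^2|\beta|\leq\kappa^2|\alpha|\leq C_0\rho^2|\beta| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write the two frequencies in $u(t_1,n)u(t_2,n)$ as $s\pm v$. Since
$|I|<\pi/2$, Parseval's identity gives
\[
S=c\int_IF_{12}(s)\overline{F_{34}(s)}\,ds,\qquad
F_{jk}(s)=\int e^{i(t_j\cos(s+v)+t_k\cos(s-v))}\psi_I(s+v)\psi_I(s-v)\,dv,
\]
with an absolute constant $c$. Here $I$ is regarded as an interval in
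$\R$.

Suppose first that $\Delta>C_0T\kappa^2$. Then $\kappa^2<1/C_0$, so
$\rho\simeq1$ and $\sin\theta=\pm1+O(\kappa^2)$ on $I$. As a triple
integral, $S$ has a phase with gradient
\[
\mp(t_1+t_2-t_3-t_4,\ t_1-t_2,\ t_4-t_3)+O(T\kappa^2).
\]
This has size $\simeq\Delta$ if $C_0$ is large. After rescaling the three
variables by $\kappa$, the gradient has size $\simeq\kappa\Delta$, and the
higher derivatives are $O(T\kappa^3)=O(\kappa\Delta)$. Nonstationary phase
proves (a). Since $|\alpha|\lesssim\Delta/T$,
$|\beta|\lesssim\Delta^2/T^2$, and $T\kappa^3\leq\kappa\Delta$, we have
$T\kappa^3\Omega\lesssim(1+\kappa\Delta)^2$. Thus (a) implies (b) in this
case.

Now let $\Delta\leq C_0T\kappa^2$. We assume $\cos s>0$ on $I$; the other
case only changes the signs of the phases. Write $g\in\mathcal S(A)$ if
$|g^{(l)}|\lesssim_lAw^{-l}$ on $I$ for all $l\geq0$. For example,
$\sin\in\mathcal S(\rho)$ and $\cos\in\mathcal S(\kappa)$. We have
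\[
t_1\cos(s+v)+t_2\cos(s-v)=r_{12}(s)\cos(v-v_0(s)),
\]
where
\[
r_{12}^2=(t_1+t_2)^2\cos^2s+(t_1-t_2)^2\sin^2s,\qquad
v_0=-\arctan\Big(\frac{t_1-t_2}{t_1+t_2}\tan s\Big).
\]
The bound on $\Delta$ shows that $v_0\in\mathcal S(w)$,
$r_{12}\in\mathcal S(T\kappa)$, and $r_{12}\simeq T\kappa$. On the support
of the integrand, $|v-v_0|<3\pi/4$. We may therefore change variables by
$2\sqrt{r_{12}}\sin\frac{v-v_0}2=\sqrt N\,\eta$, which gives
\[
F_{12}(s)=we^{ir_{12}(s)}\int e^{-iN\eta^2/2}A(s,\eta)\,d\eta .
\]
Here $A$ is supported in $|\eta|\lesssim1$ and
$|\partial_s^l\partial_\eta^kA|\lesssim_{k,l}w^{-l}$. Differentiating
under the integral and using van der Corput's lemma, we get
$e^{-ir_{12}}F_{12}\in\mathcal S(w(1+N)^{-1/2})$. The same holds for
$F_{34}$. Since $w^3/N=\rho/T$,
\begin{equation}\label{eq:S}
S=\frac{\rho}{Tw}\int_Ie^{i\phi(s)}g(s)\,ds,\qquad
\phi=r_{12}-r_{34},\qquad g\in\mathcal S(1)\cap C_c^\infty(I).
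\end{equation}

To compute $\phi'$, put
\[
G_{jk}=\frac{Tr_{jk}}{t_jt_k}
=\big((\tau_j+\tau_k)^2\cos^2s+(\tau_j-\tau_k)^2\sin^2s\big)^{1/2}\simeq\kappa .
\]
Then $r_{jk}'=-4T\sin s\cos s/G_{jk}$ and
$G_{12}^2-G_{34}^2=\alpha\cos^2s+\beta\sin^2s$. Hence
\begin{equation}\label{eq:phase}
\phi'(s)=P(s)\,(\alpha+\beta\tan^2s),\qquad
P=\frac{4T\sin s\cos^3s}{G_{12}G_{34}(G_{12}+G_{34})}.
\end{equation}
We have $P\in\mathcal S(T\rho)$ and $|P|\simeq T\rho$, so
$w\phi'\in\mathcal S(\Omega)$. We may assume $\Omega\geq2$, since
otherwise \eqref{eq:S} gives (b) and (c) directly.

If \eqref{eq:res} fails and $C_0$ is large, one term of
$\alpha+\beta\tan^2s$ dominates throughout $I$. Then
$w|\phi'|\simeq\Omega$, and nonstationary phase gives (c) and (b).

If \eqref{eq:res} holds, put $b=|\beta|\rho^2/\kappa^2$, so that
$T\rho wb\simeq\Omega$. The function $\alpha+\beta\tan^2s$ is monotone on
$I$, with derivative of size $\simeq b/w$. For small $c>0$, on the
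subinterval where its modulus is at most $cb$, \eqref{eq:phase} gives
$w^2|\phi''|\gtrsim\Omega$. On the at most two remaining subintervals,
$w|\phi'|\gtrsim\Omega$. Van der Corput's lemma on the first and one
integration by parts on the others prove (b).
\end{proof}

\section{Separable estimates on regular and threshold boxes}\label{sec:box}

For a box $B$, the subscript $j$ refers to the interval $I_j$. Order the
coordinates so that
\[
\rho:=\rho_1=\max_j\rho_j,\qquad\text{and hence}\qquad
\kappa:=\kappa_1=\min_j\kappa_j .
\]
As before, $N=T\rho^2\kappa^3$. Call $B$ a \emph{threshold box} if
$\rho\leq1/2$, and a \emph{regular box} otherwise. Put
$L(\Lambda)=\Lambda$ for $0<\Lambda\leq1$. For $\Lambda>1$, put
\[
L(\Lambda)=\Lambda^{1/2}\quad(d=3),\qquad
L(\Lambda)=(1+\log\Lambda)^2\quad(d\geq4).
\]

\begin{proposition}[Fourth moments]\label{prop:four}
For $T\geq1$,
\[
\|K_T\|_{(0,1/4)}^4\lesssim
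\begin{cases}
T^{2-d}L(1+N)&\text{on regular boxes},\\
T^{2-d}\rho^{d-6}L(T\rho^4)&\text{on threshold boxes}.
\end{cases}
\]
\end{proposition}

\begin{proof}
Expand the fourth power of the kernel and sum over $\Z^d$ first. Since
$|e^{-itE}|\leq1$,
\[
\|K_T\|_{(0,1/4)}^4\leq\int_{[T,2T]^4}\prod_{j=1}^d|S_j(\mathbf t)|\,d\mathbf t .
\]
The region $\Delta>C_0T\kappa^2$ is empty for a threshold box. For a
regular box, use Lemma~\ref{lem:four}(a) for $j=1$ and (b) for $j>1$. The
contribution of this region is then
\[
\lesssim T^{1-d}\int_{[T,2T]^4}\kappa^3(1+\kappa\Delta)^{-4}\,d\mathbf t\lesssim T^{2-d}.
\]

In the region $\Delta\leq C_0T\kappa^2$, we claim that
\begin{equation}\label{eq:product}
\prod_{j=1}^d|S_j|\lesssim(\rho/T)^d\,\Omega_1^{-d/2}.
\end{equation}
If \eqref{eq:res} fails for $I_1$, this follows from
Lemma~\ref{lem:four}(c) for $j=1$ and the bound $|S_j|\lesssim\rho/T$ for
$j>1$. If it holds, then $\Omega_1\simeq1+T\rho^2\kappa|\alpha|$. Since
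$\kappa_j\geq\kappa$ and $\rho_j\leq\rho$,
\[
\Omega_j\geq1+T\rho_j^2\kappa|\alpha|\gtrsim(\rho_j/\rho)^2\,\Omega_1 .
\]
Lemma~\ref{lem:four}(b) now gives
$|S_j|\lesssim\rho T^{-1}\Omega_1^{-1/2}$ for every $j$. This proves
\eqref{eq:product}.

As integration variables, use $\tau_1+\tau_2$ and $z_1,z_2,z_3$, where
\[
\kappa^2z_1=\tau_1+\tau_2-\tau_3-\tau_4,\qquad
\kappa^2z_{2,3}=(\tau_1-\tau_2)\pm(\tau_3-\tau_4).
\]
All four are $O(1)$, and the Jacobian is $\simeq T^4\kappa^6$. Moreover,
$\Omega_1\simeq1+N|z_1|+N\rho^2|z_2z_3|$. Integrating first in $z_1$, we
bound the contribution of the region by a constant times
\[
\Big(\frac\rho T\Big)^d\frac{T^4\kappa^6}N
\int_{|z_2|,|z_3|\lesssim1}(1+N\rho^2|z_2z_3|)^{1-d/2}\,dz_2\,dz_3
\lesssim\Big(\frac\rho T\Big)^d\frac{T^4\kappa^6}N\,\frac{L(N\rho^2)}{N\rho^2}.
\]
The last expression equals $T^{2-d}\rho^{d-6}L(N\rho^2)$, which gives both
assertions.
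\end{proof}

\begin{proposition}[Regular boxes]\label{prop:regular}
If $(p,q)$ is admissible and $B$ is regular, then
$\|R_B(E)\|_{(x,y)}\lesssim1$.
\end{proposition}

\begin{proof}
Let $a=\min\{d/2,(d+2)/3\}$, so that \eqref{A1} reads $\gamma\geq1/a$.
Hypothesis \eqref{eq:H} follows from H\"older's inequality and
Lemma~\ref{lem:time} with $r=d$: use \eqref{eq:t1} for $d=3$ and
\eqref{eq:t3} for $d\geq4$. Proposition~\ref{prop:four} gives
\begin{equation}\label{eq:P4}
\|K_T\|_{(0,1/4)}\lesssim T^{1-3a/4}\log(2+N),
\end{equation}
where for $d=3$ we used $N\leq T$. By symmetry and
Proposition~\ref{prop:abstract}(b), it follows that
\begin{equation}\label{eq:pentagon}
\|K_T\|_{(x,y)}\lesssim T^{1-a\gamma}\log(2+N)
\end{equation}
on the convex pentagon $\mathcal P$ with vertices
\[
(0,0),\quad(\tfrac14,0),\quad(\tfrac12,x_a),\quad(x_a,\tfrac12),\quad(0,\tfrac14).
\]
The interior of $\mathcal P$ meets the line $\gamma=1/a$ in the segment
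\[
\mu<\mu_1:=\frac{3(a-1)}{2(3a-2)}=
\begin{cases}3/10,&d=3,\\ (d-1)/(2d),&d\geq4.\end{cases}
\]
Every admissible point has $\mu<\mu_1$, by \eqref{A2} and
Remark~\ref{rem:arith}(a). If we move it toward $(\mu_1,\mu_1)$, both
coordinates increase, and it meets this segment at a point $Q$.

Let $d\geq5$. H\"older's inequality and \eqref{eq:t2} improve the bound at
the origin to
\[
\|K_T\|_{(0,0)}\lesssim T^{1-a}\min\{N,N^{-1}\}^{(d-4)/(6d)} .
\]
The interior point $Q$ is a convex combination of the vertices with
positive weight at the origin. Hence, for some $c>0$,
\[
\|K_T\|_Q\lesssim\min\{N,N^{-1}\}^c\log(2+N).
\]
The sum over dyadic $T$ is bounded independently of $B$, and monotonicity
gives the claim.

Let $d\in\{3,4\}$, so that $a=d/2$. If $\gamma=2/d$, use
Remark~\ref{rem:arith}(b) and Proposition~\ref{prop:abstract}(c). If
$\gamma>2/d$, stop the motion just before $Q$, at a point of $\mathcal P$
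where $a\gamma>1$. There \eqref{eq:pentagon} is summable, because
$N\leq T$.
\end{proof}

\begin{proposition}[Threshold boxes]\label{prop:threshold}
If $(p,q)$ is admissible and $B$ is a threshold box, then
$\|R_B(E)\|_{(x,y)}\lesssim1$.
\end{proposition}

\begin{proof}
All $\kappa_j$ are comparable to one. By \eqref{eq:t1} with $r=d$,
hypothesis \eqref{eq:H} holds with $a=d/2$, for which $x_a=(d-2)/(2d)$.
By symmetry assume $x\leq y$, and put
\begin{equation}\label{eq:nu}
\nu=(d-1)y-\frac{d-2}2 .
\end{equation}
Then \eqref{A3} reads $d\gamma-2\geq2\nu$. If $\nu<0$,
Proposition~\ref{prop:abstract}(c) applies. So assume $\nu\geq0$. By
Remark~\ref{rem:arith}(b), this forces $d\gamma>2$.

Let $\Lambda=T\rho^4$, and consider the inequality
\begin{equation}\label{eq:thr}
\|K_T\|_{(x,y)}\lesssim
\rho^{\,d\gamma-2-2\nu}\,\Lambda^\nu\Big(\frac{L(\Lambda)}\Lambda\Big)^{\vartheta/4},
\end{equation}
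with $\gamma$ and $\nu$ viewed as affine functions of $(x,y)$. By
Proposition~\ref{prop:abstract}(b), it holds with $\vartheta=0$ at $(0,0)$
and at $(x_a,\frac12)$. By Proposition~\ref{prop:four}, it holds with
$\vartheta=1$ at $(0,\frac14)$. For the given point, set
\[
\vartheta=\min\{4y-2x/x_a,\ 2-4y\}.
\]
We claim that
\begin{equation}\label{eq:room}
\vartheta>8\nu\quad(d=3),\qquad \vartheta>4\nu\quad(d\geq4).
\end{equation}
For $d=3$, the two inequalities required are $x+y<1/3$ and $y<3/10$. They
follow from $d\gamma>2$ and Remark~\ref{rem:arith}(a). For $d\geq4$, the
inequality $2-4y>4\nu$ is \eqref{A2}, and $4y-2x/x_a>4\nu$ is equivalent to
\[
\frac d{d-2}(x+y)+\frac{(d-1)(d-4)}{d-2}\,y<\frac{d-2}2 .
\]
For $d=4$ this is $d\gamma>2$. For $d\geq5$, insert
$x+y\leq(d-1)/(d+2)$ and $y<(d-1)/(2d)$; the left side is then less than
$\frac{d-2}2-\frac{d-4}{2d(d+2)}$. This proves \eqref{eq:room}.

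Interpolate between $(0,\frac14)$, $(x_a,\frac12)$, and $(0,0)$ with the
respective weights
\[
\vartheta,\qquad 2y-\vartheta/2,\qquad 1-2y-\vartheta/2 .
\]
These are nonnegative and sum to one. We obtain \eqref{eq:thr} at
$(\bar x,y)$, where $\bar x=(2y-\vartheta/2)x_a\geq x$. The kernel of
$\widetilde\psi_B(D)$ has $\ell^r$ norm
$\lesssim|B|^{1-1/r}\lesssim\rho^{d(1-1/r)}$. Since
$K_T=K_T\widetilde\psi_B(D)$, Young's inequality gives
$\|K_T\|_{(x,y)}\lesssim\rho^{d(\bar x-x)}\|K_T\|_{(\bar x,y)}$. Thus
\eqref{eq:thr} holds at $(x,y)$.

If $\nu>0$, then by \eqref{eq:room} the sum of \eqref{eq:thr} over dyadic
$T$ is $O(\rho^{d\gamma-2-2\nu})$. This is bounded by \eqref{A3}. If
$\nu=0$, the sum over $T\geq1$ is $O(\rho^{d\gamma-2}\log(1/\rho))$. This
is bounded because $d\gamma>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{A2} gives $p<2<q$. If $x,y>0$, combine
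Lemma~\ref{lem:LP} with Propositions~\ref{prop:regular}
and~\ref{prop:threshold}. If $x=0$ or $y=0$, then by
Remark~\ref{rem:arith}(c) and symmetry the point
$(x+\varepsilon,y+\varepsilon)$ is admissible for small $\varepsilon>0$,
and monotonicity applies.
\end{proof}

\section{Fixed energies}\label{sec:energy}

For nonthreshold energies below $8$ we use two known results. Recall that
a critical point has type $A_k$ or $D_4$ if, up to a constant, a change of
coordinates, and a nondegenerate quadratic form in the other variables,
the function is $\pm v^{k+1}$ or $v_1^2v_2\pm v_2^3$, respectively.

\begin{enumerate}
\item[(D)] (Duistermaat \cite[Section~4]{Duistermaat}.) Suppose a smooth
real phase in $n$ variables has a critical point of type $A_k$ or $D_4$.
Put $\sigma=\frac12-\frac1{k+1}$ or $\sigma=\frac13$, respectively. Then
the oscillatory integrals with large parameter $R$ and smooth amplitude
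supported near that point are $O(R^{-n/2+\sigma})$. The bound is uniform
for small values of the parameters in any smooth finite-dimensional
deformation.
\item[(T)] (Taira \cite[Theorem~1.2(i)]{Taira2020}.) Let $U\subset\T^d$ be
open, with $\nabla h_0\neq0$ on $\overline U$, and let $J$ be a compact
interval. Suppose that for each $\chi\in C_c^\infty(U)$ one has
$|\widehat{\chi\,d\sigma_{M_\lambda}}(n)|\lesssim(1+|n|)^{-k}$ uniformly
for $\lambda\in J$. Then $\|\chi(D)R_0(z)\|_{(x,y)}$ is bounded for nonreal
$z$ with $\Re z\in J$, provided that $\gamma\geq1/(k+1)$ and
$\mu<k/(2k+1)$.
\end{enumerate}

\begin{lemma}[Energy needed for degeneracy]\label{lem:ineq}
Let $c_1,\dots,c_l\in[-1,1]\setminus\{0\}$, not all of modulus one, and
suppose that $\sum_j(1/c_j-c_j)=0$. If exactly $n$ of them are negative,
then $n\geq1$ and $\sum_j(1-c_j)\geq n+1$.
\end{lemma}

\begin{proof}
Clearly some $c_j$ is negative; call it $-b$. The function
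$W(v)=v+v/(1-v)$ is strictly increasing and superadditive on $[0,1)$, and
$W(1-c)=1/c-c$. The hypothesis gives $\sum_{c_j>0}W(1-c_j)\geq W(1-b)$.
Therefore $\sum_{c_j>0}(1-c_j)\geq1-b$. The negative $c_j$ contribute at
least $n+b$ to $\sum_j(1-c_j)$.
\end{proof}

\begin{lemma}[Singularities at low energies]\label{lem:class}
Let $0<\lambda<8$, $\lambda\neq4$, and $\theta^0\in M_\lambda$. Put
$s_j=\sin\theta_j^0$. The restriction of $s\cdot\theta$ to $M_\lambda$ has
at $\theta^0$ a critical point of type $A_1$ if $\lambda<4$, of type $A_k$
with $k\leq3$ if $\lambda<6$, and of type $D_4$ or $A_k$ with $k\leq5$ if
$\lambda<8$.
\end{lemma}

\begin{proof}
Let $c_j=\cos\theta_j^0$ and $E=\sum_jc_j$. Order the indices so that
$c_j=0$ exactly for $j\leq m$. Then $2m\leq\lambda$, so $m\leq3$. Consider
\[
\Phi(\theta,t)=s\cdot\theta+t(\omega(\theta)-E)
\]
near $(\theta^0,1)$. In local coordinates $(\xi,\zeta)$ with
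$\zeta=\omega-E$, it has the form $h(\xi)+\zeta(t+h_1(\xi,\zeta))$, where
$h$ is the restriction in the statement. So $\Phi$ and $h$ have the same
type.

For $j>m$, eliminate $\theta_j$ by the Morse lemma with parameters; the
critical equation is $t\sin\theta_j=s_j$. For $j\leq m$, put
$v_j=s_j(\theta_j-\theta_j^0)$. We are left with
\[
\Psi=\sum_{j\leq m}(v_j-t\sin v_j)+G(t),\qquad
G'(t)=\sum_{j>m}c_j\Big(\sqrt{1+(1-t^{-2})X_j}-1\Big),
\]
where $X_j=s_j^2/c_j^2$. Put $b=G''(1)=\sum_{j>m}(1/c_j-c_j)$. The
quadratic part of $\Psi$ is $\frac b2(t-1)^2-(t-1)\sum_jv_j$.

If $m=1$, this form is nondegenerate. If $m=3$, then $\lambda\geq6$, and
the kernel of the form is $\{t=1,\ \sum_jv_j=0\}$. On this plane the cubic
part of $\Psi$ is $\frac16\sum_jv_j^3=\frac12v_1v_2v_3$. It has three
distinct linear factors, so the type is $D_4$.

If $m=2$, then $\lambda>4$ and
$\sum_{j>2}(1-c_j)=\lambda/2-2\in(0,2)$. These $c_j$ cannot all be
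$\pm1$, so Lemma~\ref{lem:ineq} gives $b\neq0$. With $v_{1,2}=u\pm v$, we
have $\Psi=2u-2t\sin u\cos v+G(t)$. The critical point in $(t,u)$ is
nondegenerate and is given by $t=1+v^2/2+O(v^4)$ and $u=bv^2/4+O(v^4)$.
There $\partial_v\Psi=bv^3/2+O(v^5)$, so the type is $A_3$.

If $m=0$, expand $G'$ in powers of $1-t^{-2}$. The type is $A_k$, where
$k\geq1$ is the least integer with $\sum_jc_jX_j^k\neq0$. Suppose that
$k\neq1$, that is, $b=0$. Let $n$ be the number of negative $c_j$.
Lemma~\ref{lem:ineq} gives $n\geq1$ and $\lambda\geq2n+2$. It therefore
suffices to prove that $k\leq2n+1$.

If this were false, then $\sum_jc_jP(X_j)=0$ for every polynomial $P$ of
degree at most $2n+1$ with $P(0)=0$. The choice
$P(X)=X\prod_{c_i<0}(X-X_i)^2$ shows that the $X_j$ take at most $n$
distinct nonzero values. Lagrange interpolation then gives
$\sum_{X_j=X}c_j=0$ for each $X\neq0$. Since $X_j$ determines $|c_j|$, the
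$c_j$ other than $\pm1$ split into pairs with sum zero. Hence
$\lambda=2\sum_j(1-c_j)\in4\Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Translation by $(\pi,\dots,\pi)$ replaces $h_0$ by $4d-h_0$, so assume
$\lambda\leq2d$. By monotonicity, take $x=y=x_a$ with $a=a(\lambda)$. Let
$\eta$ be a smooth cutoff with small support that equals one near
$\lambda$. For $z$ near $\lambda$, the operator $(1-\eta(H_0))R_0(z)$ is
uniformly bounded on $\ell^2$. It remains to treat $\eta(H_0)R_0(z)$.

Suppose that $\lambda\geq8$ or $\lambda\in\{0,4\}$. Put
$m=\max\{4,\lfloor\lambda/2\rfloor\}\leq d$, so that
\[
a-1=\frac{m-1}3+\frac{d-m}2 .
\]
Since $\lambda<2(m+1)$, there is $c_\lambda>0$ such that every box meeting
$\operatorname{supp}\eta(h_0)$ has $\kappa_j\geq c_\lambda$ for at least
$d-m$ indices. For $d-m$ such indices, use $|u_{I_j}|\lesssim t^{-1/2}$.
For the other $m$, use H\"older's inequality and \eqref{eq:t3} with $r=m$.
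This proves \eqref{eq:H}. The kernel of $\eta(H_0)$ is summable, so
Proposition~\ref{prop:abstract}(a) and Lemma~\ref{lem:LP} give
\eqref{eq:local}.

For the remaining energies, localize near a point $\theta^0\in M_\lambda$.
The Fourier transform of surface measure decays rapidly in directions away
from the normal at $\theta^0$. Nearby directions and nearby energies give a
smooth deformation of the phase in Lemma~\ref{lem:class}. By (D), the decay
rate is at least $(d-1)/2-\sigma$, where $\sigma=0$, $\frac14$, $\frac13$
on $(0,4)$, $(4,6)$, $[6,8)$, respectively. In each case this rate is
$a-1$. Now (T) and a partition of unity give \eqref{eq:local}.

For $d=4$, we have $a(\lambda)\geq13/6$ at every nonthreshold energy. The
last assertion follows by compactness and the $\ell^2$ bound away from the
spectrum.
\end{proof}

\section{Necessary conditions and sharpness}\label{sec:sharp}

Assume \eqref{eq:main}. By symmetry let $x\leq y$. The point $(0,0)$ is
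admissible, so we may assume $q<\infty$. Stone's formula gives
\begin{equation}\label{eq:stone}
\|F(\omega(D))f\|_q\lesssim\|F\|_{L^1(\R)}\|f\|_p,
\qquad F\in C_c(\R),\quad f\in\ell^1 .
\end{equation}
Fix $E\in\R$, and let $F$ run through an approximate identity at $E$. The
kernels are bounded in $\ell^q$, so a subsequence converges pointwise to
some $k_E\in\ell^q$. By dominated convergence and Fatou's lemma,
\begin{equation}\label{eq:kE}
\|k_E*f\|_q\lesssim\|f\|_p,\qquad f\in\ell^1 .
\end{equation}
If $\widehat f$ is smooth and its support contains no critical point of
$\omega$ on the level $E$, then $k_E*f$ has Fourier transform
$\widehat f\,\delta(\omega-E)$.

\subsection{Knapp obstructions}
We use the construction of \cite[Section~8]{Chen}. Let $\widehat f$ be a
smooth bump adapted to one of the sets
\[
\big\{|\theta_j|\leq\varepsilon^{1/2}\text{ for all }j\big\},\qquad
\Big\{|\theta_j-\tfrac\pi2|\leq\varepsilon^{1/3}\text{ for }j<d,\
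\Big|\sum_{j=1}^d(\theta_j-\tfrac\pi2)\Big|\leq\varepsilon\Big\}.
\]
Their volumes are $V\simeq\varepsilon^{d/2}$ and
$V\simeq\varepsilon^{(d+2)/3}$, and $\|f\|_r\lesssim V^{1-1/r}$
\cite[Lemma~8.1]{Chen}. On each set, $\omega$ varies by $O(\varepsilon)$.
Thus $F(\omega(D))f=f$ for some $F$ with $\|F\|_{L^1}\lesssim\varepsilon$,
and \eqref{eq:stone} gives
\[
V\lesssim\|f\|_2^2\lesssim\varepsilon\|f\|_p\|f\|_{q'}\lesssim\varepsilon V^{x+y}.
\]
Hence $V^\gamma\lesssim\varepsilon$, which yields \eqref{A1}.

\subsection{The obstruction from a regular level}
We use an $\ell^2$ growth argument in the manner of Agmon and H\"ormander
\cite{AH}. Take the regular value $E=d-1$, and let
$0\leq\varphi\in C_c^\infty(\R^d)$ have integral one. The convolution of
$\delta(\omega-E)$ with $R^d\varphi(R\,\cdot)$ has fixed positive mass and
is supported in a set of measure $O(1/R)$. By the Cauchy--Schwarz
inequality and Parseval's identity,
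\[
R\lesssim\sum_n|k_E(n)|^2|\widehat\varphi(n/R)|^2 .
\]
If $k_E\in\ell^{2d/(d-1)}$, H\"older's inequality bounds the terms with
$|n|>A$ by $CR\|k_E\mathbf 1_{|n|>A}\|_{2d/(d-1)}^2$. The other terms
contribute $O_A(1)$. So the sum is $o(R)$, a contradiction. This proves
\eqref{A2}.

\subsection{The obstruction from a hyperbolic threshold}
Let $E=d-2$, which corresponds to the energy $4$. Write
$\theta=(0,\dots,0,\pi)+\rho v$ with $v=(v',v_d)$ and $\rho>0$ small. On
bounded sets,
\[
\rho^{-2}(\omega(\theta)-E)=\tfrac12(v_d^2-|v'|^2)+O(\rho^2),
\]
together with all derivatives. Let $e_1$ be the first unit vector of
$\R^{d-1}$. Fix a smooth $\chi\geq0$ that is supported near $(e_1,1)$ and
positive at that point, and put $\widehat f_\rho(\theta)=\chi(v)$. Then
$\|f_\rho\|_r\lesssim\rho^{d(1-1/r)}$.

Near $\operatorname{supp}\chi$, the level set is a graph
$v_d=|v'|+\rho^2g_\rho(v')$, with $g_\rho$ bounded in $C^\infty$.
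Consequently,
\[
|k_E*f_\rho(n)|=\rho^{d-2}|J_\rho(\rho n)|,\qquad
J_\rho(X)=\int e^{i(X'\cdot v'+X_d|v'|)}e^{i\rho^2X_dg_\rho(v')}A_\rho(v')\,dv' .
\]
The amplitudes $A_\rho\geq0$ are bounded in $C^\infty$, supported near
$e_1$, and bounded below on a fixed neighborhood of $e_1$. Suppose that
\begin{equation}\label{eq:cone}
X'=-R\xi,\qquad \xi\in S^{d-2},\quad|\xi-e_1|\leq c,\qquad
|X_d-R|\leq c,\qquad C\leq R\leq c\rho^{-2}.
\end{equation}
Then $e^{i\rho^2X_dg_\rho}A_\rho$ is bounded in $C^\infty$. In polar
coordinates for $v'$, the only angular critical point on the support is
$\xi$, and it is nondegenerate. Stationary phase gives
\[
|J_\rho(X)|=c_dR^{-\frac{d-2}2}
\Big|\int e^{i(r(X_d-R)+\rho^2X_dg_\rho(r\xi))}A_\rho(r\xi)\,r^{\frac{d-2}2}\,dr\Big|
+O(R^{-d/2}).
\]
The remaining phase is $O(c)$. Choosing $c$ small and $C$ large, we get
$|J_\rho(X)|\gtrsim R^{-(d-2)/2}$ on the set \eqref{eq:cone}.

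For small $\rho$, each full dyadic block $2^l\leq R<2^{l+1}$ of this set
contains $\simeq\rho^{-d}2^{l(d-1)}$ points of $\rho\Z^d$. With $\nu$ as in
\eqref{eq:nu}, it follows that
\begin{equation}\label{eq:lower}
\|k_E*f_\rho\|_q\gtrsim\rho^{dx}\rho^{d\gamma-2}
\Big(\sum_{C\leq2^l\leq c\rho^{-2}/2}2^{lq\nu}\Big)^{1/q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Conditions \eqref{A1} and \eqref{A2} were proved above. By \eqref{eq:kE},
the left side of \eqref{eq:lower} is $O(\rho^{dx})$. Keeping only the last
term of the sum gives $\rho^{d\gamma-2-2\nu}\lesssim1$, which is
\eqref{A3}.

The first and third triples in \eqref{A4} have $d\gamma=2$ and $\nu=0$. For
them, \eqref{eq:lower} would give $\log(1/\rho)\lesssim1$, which is false.
The second triple corresponds to $d=3$, $p=1$, and $q=7/2$. Here
$d\gamma-2=2\nu$, so \eqref{eq:lower} gives $\|k_E*f_\rho\|_{7/2}\gtrsim1$.
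On the other hand, $\|f_\rho\|_1\lesssim1$ and $\|f_\rho\|_{7/2}\to0$ as
$\rho\to0$. Approximating $k_E$ in $\ell^{7/2}$ by finitely supported
sequences shows that $\|k_E*f_\rho\|_{7/2}\to0$. This contradiction proves
\eqref{A4}.
\end{proof}

\end{document}
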